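\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Laplacian Spectrum and Domination Beyond Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{case}{Case}

\DeclareMathOperator{\ind}{ind}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lF}{\mathsf{F}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\lZ}{\mathsf{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(G)$ be the domination number of a connected graph $G$, let $\mu(G)$ be the number of its Laplacian eigenvalues in $[0,1)$, and let $c(G)$ be its cyclomatic number. Rajendraprasad and Sankaranarayanan [arXiv 2025] proved that $\gamma(T)<\frac43\mu(T)$ for every tree $T$. We extend this to all connected graphs by proving that $\gamma(G)<\frac43\mu(G)+\frac56c(G)$. Neither coefficient can be lowered. More precisely, $\gamma(G)\le\lfloor(8\mu(G)+5c(G)-2)/6\rfloor$ unless $G$ is a cycle of length $4$, $5$ or $6$, and this bound is attained for every pair of values $\mu>c\ge0$. We also show that $\gamma(G)\le6\mu(G)-3$ for every graph of treewidth at most two, whereas $\gamma/\mu$ is unbounded on planar graphs of treewidth three.
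\end{abstract}

\section{Introduction}

All graphs are finite and simple unless we call them multigraphs. The \emph{Laplacian matrix} $L(G)$ of a graph $G$ has the vertex degrees on its diagonal, the entry $-1$ for each pair of adjacent vertices, and zeros elsewhere. We write $\mu(G)$ for the number of eigenvalues of $L(G)$ in $[0,1)$, with multiplicity. The \emph{cyclomatic number} of a connected graph $G$ is $c(G)=|E(G)|-|V(G)|+1$. It is zero exactly when $G$ is a tree.

A vertex \emph{dominates} itself and its neighbours, and the \emph{domination number} $\gamma(G)$ is the least number of vertices that together dominate all of $G$. Hedetniemi, Jacobs and Trevisan \cite{HJT} proved that $\mu(G)\le\gamma(G)$ for every graph. Cardoso, Jacobs and Trevisan \cite{CJT} showed that $\gamma/\mu$ is unbounded in general, and asked whether it is bounded on trees. Rajendraprasad and Sankaranarayanan settled this question with the optimal constant.

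\begin{theorem}[\cite{RS}]\label{thm:RS}
Every tree $T$ satisfies $\gamma(T)<\frac43\mu(T)$.
\end{theorem}

Deleting an edge raises $\mu$ by at most one and does not lower $\gamma$. So Theorem~\ref{thm:RS}, applied to a spanning tree, gives $\gamma(G)<\frac43\mu(G)+\frac43c(G)$ for every connected graph. Our main result is the optimal form of this inequality.

\begin{theorem}\label{thm:main}
Every connected graph $G$ satisfies
\[
\gamma(G)<\frac43\,\mu(G)+\frac56\,c(G).
\]
Moreover, $6\gamma(G)\le8\mu(G)+5c(G)-2$ unless $G$ is $C_4$, $C_5$ or $C_6$.
\end{theorem}

The case $c(G)=0$ is Theorem~\ref{thm:RS}, which our proof does not use. The three cycles are true exceptions, since each has $\gamma=2$ and $\mu=1$. The next result shows that Theorem~\ref{thm:main} gives the exact maximum of $\gamma$ whenever $\mu>c$, apart from these cycles' parameters $\mu=c=1$, which lie outside that range.

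\begin{theorem}\label{thm:tight}
For all integers $m>c\ge0$ there is a connected graph $G$ with $\mu(G)=m$, $c(G)=c$ and $\gamma(G)=\lfloor(8m+5c-2)/6\rfloor$.
\end{theorem}

Taking $c=0$ and $c=m-1$ shows that neither coefficient in Theorem~\ref{thm:main} can be lowered while the other is kept, even if an additive constant is allowed. We also determine the largest treewidth for which the term in $c(G)$ can be dropped at the price of a larger coefficient of $\mu(G)$.

\begin{theorem}\label{thm:tw}
Every graph $G$ of treewidth at most two satisfies $\gamma(G)\le6\mu(G)-3$. On the other hand, for every $k$ there is a planar graph of treewidth at most three with $\mu=1$ and $\gamma\ge k$.
\end{theorem}

Thus the question of \cite{CJT} has a positive answer for all series-parallel graphs, including all outerplanar graphs, and a negative answer for planar graphs.

The proof of Theorem~\ref{thm:RS} in \cite{RS} lets each eigenvalue below $1$ release a weight that travels up the tree and pays for dominating vertices. We borrow this idea. Our rules for removing leaves combine it with the diagonalization of \cite{JT,BRT} and the greedy domination algorithm of \cite{CGH}. The new step is to record the weight, the diagonal entry and the domination status of a vertex in a single label. The labels are chosen so that whole $2$-connected blocks, and not only leaves, can be absorbed into them.

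\paragraph{Background.}
In 2026, Wang \cite{Wang} refined Theorem~\ref{thm:RS} within the class of trees. That paper shows that the maximum of $7\gamma-9\mu$ over trees of order $n$ is $\lfloor(n-20)/9\rfloor$, and describes the subcubic trees that are extremal or nearly so. Guo, Xue and Liu \cite{GXL} proved that $\mu(T)\ge(d+1)/3$ for trees of diameter $d$, and Guo, Hu and Tang \cite{GHT} characterized the trees with $\mu(T)=\lceil(d+1)/3\rceil$. For unicyclic graphs, Moon and Park \cite{MP} bounded $\mu$ from below in terms of diameter and girth, and Barik and Jena characterized the case $\mu=\gamma$ (see the account in \cite{GHT}). The cyclomatic number appears in \cite{CJT} in a bound on the number of eigenvalues that are at least $2$. We know of no earlier upper bound on $\gamma$ in terms of $\mu$ and $c$ beyond the spanning tree bound above.

\paragraph{Organization of the paper.}
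Section~\ref{sec:inertia} collects the linear algebra and introduces labelled graphs. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:tight} constructs the graphs of Theorem~\ref{thm:tight}. Sections~\ref{sec:tw2} and~\ref{sec:tw3} prove the two halves of Theorem~\ref{thm:tw} and can be read independently of Section~\ref{sec:main}. Section~\ref{sec:conclusion} lists what remains open.

\section{Sylvester's Law of Inertia and Labelled Graphs}\label{sec:inertia}

The \emph{index} $\ind Q$ of a real quadratic form $Q$ is the largest dimension of a subspace on which $Q$ is negative definite. By Sylvester's law of inertia \cite{HJ}, it is the number of negative eigenvalues of any symmetric matrix representing $Q$. In particular, $\mu(G)$ is the index of
\[
x^{\top}(L(G)-I)x=\sum_{uv\in E(G)}(x_u-x_v)^2-\sum_{v\in V(G)}x_v^2 .
\]
We use the following standard facts without further comment. The index is additive over direct sums. It does not increase when we add a nonnegative form or restrict to a subspace. Restricting to a subspace of codimension $k$ lowers it by at most $k$.

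\begin{definition}
A \emph{label} $\lambda$ has a \emph{type} $\lU$, $\lF$, $\lS$ or $\lZ$, an integer \emph{weight} $b(\lambda)$, written as a subscript, and a \emph{potential} $\pi(\lambda)$. The labels of the first three types, with their potentials, are the entries of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc|c}
b&0&1&2&3&4&5&6&7&7\text{ (starred)}\\\hline
\lU_b&0&&&\frac13&\frac12&\frac35&\frac23&\frac56&4\\
\lF_b&&\frac12&1&\frac32&2&\frac52&3&\frac72&\\
\lS_b&&&&-2&-1&-\frac12&0&\frac34&2
\end{array}
\]
The two \emph{starred} labels are written $\lU_7^*$ and $\lS_7^*$. For each $b\ge8$ there is also a label $\lZ_b$, of potential $\infty$. A label is \emph{ordinary} if it is neither $\lU_0$ nor starred.
\end{definition}

A vertex of type $\lU$ is still undominated, and one of type $\lF$ is free of that requirement. A vertex of type $\lS$ is selected for the dominating set. A vertex of type $\lZ$ is selected and also has its coordinate set to zero.

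Labels are added as follows. We put $\lambda+\lU_0=\lU_0+\lambda=\lambda$. In all other cases the weights add. The sum has type $\lZ$ if its weight is at least $8$. Otherwise it is unstarred and has the later of the two types in the order $\lU,\lF,\lS$. Note that adding any label to an ordinary label gives an ordinary label.

\begin{observation}\label{obs:super}
$\pi(\lambda+\lambda')\ge\pi(\lambda)+\pi(\lambda')$ for all labels $\lambda,\lambda'$.
\end{observation}

\begin{proof}
We may assume that neither label is $\lU_0$ and that the sum has weight at most $7$. Then both weights are at most $6$. The sums of type $\lU$ are $\lU_3+\lU_3$ and $\lU_3+\lU_4$, and both give equality. A label of weight $b\le6$ has potential at most $b/2$, and at most $b/2-3$ if its type is $\lS$. The remaining cases follow, since $\pi(\lF_b)=b/2$, and $\pi(\lS_b)\ge b/2-3$ for $b\ge4$.
\end{proof}

\begin{definition}
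A \emph{labelled graph} $H$ is a connected graph with a label on each vertex. Let $\ind H$ be the index of
\[
Q_H(x)=\sum_{uv\in E(H)}(x_u-x_v)^2+\sum_{v\text{ not of type }\lZ}(\pi(v)-1)x_v^2
\]
on the space of vectors that vanish at all vertices of type $\lZ$. Let $d(H)$ be the least size of a set that contains all vertices of types $\lS$ and $\lZ$ and dominates all vertices of type $\lU$. Let $b(H)$ be the total weight. The \emph{surplus} of $H$ is
\[
\sigma(H)=8\ind H+5c(H)+b(H)-6d(H).
\]
\end{definition}

If every vertex of $G$ is labelled $\lU_0$, then $\sigma(G)=8\mu(G)+5c(G)-6\gamma(G)$.

\section{Proof of the Main Result}\label{sec:main}

Call a labelled graph \emph{exceptional} if it is a single vertex with a starred label, or a cycle of length $4$, $5$ or $6$ with all labels $\lU_0$. An exceptional graph has no ordinary vertex. Its surplus is at least $1$: this is $7-6$ for the single vertices, and at least $8+5-12$ for the cycles. We prove the following statement.

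\begin{proposition}\label{prop:main}
Every labelled graph that is not exceptional has surplus at least $2$.
\end{proposition}

\subsection{Three Moves}

We say that an operation turning $H$ into $H'$ has \emph{gain} $g$ if $\sigma(H)\ge\sigma(H')+g$. Gains may be negative, and they add along a sequence of operations.

\begin{lemma}[Cutting]\label{lem:cut}
Removing an edge that lies on a cycle has gain $-3$.
\end{lemma}

\begin{proof}
The two forms agree on a subspace of codimension at most one, so the index rises by at most one. Also $c$ drops by one and $d$ does not drop.
\end{proof}

\begin{lemma}[Deleting]\label{lem:delete}
Let $v$ be a vertex of degree $\delta\ge2$ that is not a cut vertex. Removing $v$ and adding $\lF_2$ to the label of each neighbour has gain $b(v)+3\delta-11$. A neighbour labelled $\lU_3$ or $\lU_4$ may instead be given the label $\lF_3$, for an extra gain of $2$. A neighbour labelled $\lS_3$ may instead be given the label $\lS_4$, for an extra gain of $1$.
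\end{lemma}

\begin{proof}
Setting $x_v=0$ has the effect of removing $v$ and raising the potential of each neighbour by $1$. Each new label raises the potential by at least $1$, so $\ind H'\le\ind H$. Since $v$ dominates its neighbours, $d(H)\le d(H')+1$. The gain is therefore $b(v)+5(\delta-1)-2\delta-6$. The extra gains come from the weight saved by the alternative labels.
\end{proof}

\begin{lemma}[Pruning]\label{lem:prune}
Let $\ell$ be a leaf with neighbour $w$. Removing $\ell$ and adding a label to $w$ according to any applicable row below has the stated gain.
\[
\begin{array}{l|l|l|l}
\text{label of }\ell&\text{condition on }w&\text{label added}&\text{gain}\\\hline
\lU_0,\ \lS_6&\text{not of type }\lZ&\lZ_8&0\\
\lU_0,\ \lS_6&\text{of type }\lZ&\lU_0&0\\
\lU_b\ (3\le b\le7)&&\lS_b&0\\
\lU_7^*&&\lS_7&0\\
\lF_b\ (b=1,2)&&\lU_0&b\\
\lF_b\ (3\le b\le7)&&\lU_b&0\\
\lF_3,\ \lF_4&\text{not of type }\lU&\lF_1&2\\
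\lF_5,\ \lF_6&\text{not of type }\lU&\lF_2&2\\
\lS_3,\ \lS_4,\ \lS_5&&\lF_3,\ \lF_4,\ \lF_6&2,\ 2,\ 1\\
\lS_7,\ \lS_7^*&&\lF_1&0\\
\lZ_b&&\lF_2&b-8
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\pi=\pi(\ell)$, and suppose first that $\pi\ne0,\infty$. The terms of $Q_H$ that involve $\ell$ are
\[
(x_\ell-x_w)^2+(\pi-1)x_\ell^2=\pi\,(x_\ell-x_w/\pi)^2+(1-1/\pi)\,x_w^2 .
\]
So eliminating $\ell$ raises the potential of $w$ by $1-1/\pi$, and it splits off one negative square if $\pi<0$. If $\pi=\infty$, the potential of $w$ rises by $1$. In every row with $\pi\ne0$, the added label has potential at least $1-1/\pi$. By Observation~\ref{obs:super}, $\ind H\ge\ind H'$, and $\ind H\ge\ind H'+1$ for $\lS_3,\lS_4,\lS_5$.

If $\pi=0$, the terms are $x_w(x_w-2x_\ell)$. They vanish when $w$ has type $\lZ$. Otherwise all terms of $Q_H$ involving $x_w$ combine into a product $x_wy$, where $y$ can replace $x_\ell$ as a variable. The remaining terms form $Q_{H'}$, so $\ind H=\ind H'+1$.

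If $\ell$ has type $\lU$, then $w$ has type $\lS$ or $\lZ$ in $H'$, so $d(H)\le d(H')$. The same inequality holds if $\ell$ has type $\lF$, because then $w$ keeps its type or acquires type $\lZ$. If $\ell$ has type $\lS$ or $\lZ$, then it dominates $w$, and $d(H)\le d(H')+1$. Comparing weights now gives the last column.
\end{proof}

\subsection{A Minimal Counterexample}

Suppose that Proposition~\ref{prop:main} fails. For the rest of Section~\ref{sec:main}, let $H$ be a counterexample with the fewest edges. Then $\sigma(H)\le1$, while every labelled graph with fewer edges has surplus at least $1$.

The graph $H$ is not a single vertex. Indeed, an unstarred vertex of type $\lU$ or $\lS$, or one labelled $\lF_1$, has index $1$ and so has surplus at least $8-6$. Any other unstarred vertex has surplus at least $2$ by its weight alone.

Fix a vertex $z$, ordinary if possible. Choose a block $B$ of $H$ and a vertex $r$ of $B$ such that $W=V(B)\setminus\{r\}$ contains neither $z$ nor a cut vertex of $H$. If $H$ has no cut vertex, take $B=H$ and $r=z$. Otherwise one of its end-blocks will do. All our operations remove only vertices of $W$, and they change the label of $z$ only by addition. So minimality gives the following.

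\begin{observation}\label{obs:min}
No such sequence of operations that lowers the number of edges has positive gain. None has gain $0$ if the resulting graph is not exceptional. In particular, none has gain $0$ if $H$ or the resulting graph has an ordinary vertex.
\end{observation}

Suppose that $B$ is a single edge. Pruning the leaf in $W$ has gain at least $0$, so $H$ has no ordinary vertex. But then the pruning adds $\lZ_8$, $\lS_7$ or $\lF_1$ to $r$ and makes it ordinary, a contradiction. Hence $B$ is $2$-connected.

Deleting a vertex makes its neighbours ordinary. So Lemma~\ref{lem:delete} shows that
\begin{equation}\label{eq:deg}
\text{every $v\in W$ has degree $2$ and $b(v)\le4$, or degree $3$ and $b(v)\le1$.}
\end{equation}
In particular, $\pi(v)\le b(v)/2$ for all $v\in W$.

We can also remove all of $W$ at once. Let $\iota$ be the index of $Q_H$ on the vectors supported on $W$. Let $d_W$ be the least size of a subset of $W$ that contains the vertices of type $\lS$ in $W$ and, together with $r$, dominates those of type $\lU$. Put
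\[
\tau=5c(B)+b(W)-6d_W .
\]

\begin{lemma}\label{lem:collapse}
\textup{(a)} $8\iota+\tau\le7$. \quad \textup{(b)} If $\tau\ge3$, then $5c(B)-6d_W+2|W|\le6$.
\end{lemma}

\begin{proof}
(a) Remove $W$ and add $\lZ_8$ to $r$. On the subspace $x_r=0$, the form $Q_H$ is the direct sum of its restriction to $W$ and the new form. So the gain is $8\iota+\tau-8$, and this must be negative.

(b) Suppose not. By (a), we have $3\le\tau\le7$. Remove $W$ and add $\lS_\tau$ to $r$. Restricting $Q_H$ to the vectors that are constant on $B$ has the effect of removing $W$ and raising the potential of $r$ by
\[
\sum_{v\in W}(\pi(v)-1)\le\frac{b(W)-2|W|}2=\frac{\tau-(5c(B)-6d_W+2|W|)}2\le\frac{\tau-7}2\le\pi(\lS_\tau).
\]
So the index does not rise. The gain is $\tau-\tau=0$ and $r$ becomes ordinary, a contradiction.
\end{proof}

\subsection{Handling Vertices of Degree Two}

The \emph{junctions} of $B$ are $r$ and the vertices of degree $3$ in $W$. The junctions divide $B$ into paths, or into one closed path if $B$ is a cycle. The sequence of internal vertices of such a path is a \emph{thread}; it may be empty. We write threads as words in their labels, and a letter without a subscript stands for any label of that type. By \eqref{eq:deg}, all weights on a thread are at most $4$.

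Let $\omega$ be a final segment of a thread, read in either direction. If we cut the edge that enters $\omega$, then $\omega$ becomes a pendant path, which we can prune from its free end. Let $P(\omega)$ be the best total gain from these prunings. If instead we delete the vertex that precedes $\omega$, let $A(\omega)$ be the best total gain from the prunings and from the optional relabelling in Lemma~\ref{lem:delete}. Neither number includes the gain of the cut or the deletion itself. We count only gains that do not depend on the label of a junction, so the gains on the two sides of a cut or deletion can be added.

\begin{observation}\label{obs:gains}
The following bounds hold for all words that begin as shown.
\begin{enumerate}
\item $P(\lF_b)\ge b$ for $b\le2$, \ $P(\lS)\ge2$, \ and $P(\lU_0\lambda)\ge b(\lambda)$.
\item $A(\lU)\ge2$, \ $A(\lS_3)\ge2$, \ and $A(\lF\lF)\ge2$.
\item $A(\lU_b\lF)\ge4$ for $b=3,4$, \ and $A(\lU_0\lU_0\lU_0\lU_0)\ge4$.
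\item $A(\lF_b\lU_0\lU_0)\ge2$ for $b\le2$, \ and $A(\lF_1\lU_0\lF_1)\ge2$.
\end{enumerate}
\end{observation}

\begin{proof}
1. The first two bounds are rows of Lemma~\ref{lem:prune}. Pruning $\lU_0$ turns $\lambda$ into $\lZ_{8+b(\lambda)}$, and pruning that vertex gains $b(\lambda)$.

2. After the deletion, $\lU_0$ becomes $\lF_2$, whose pruning gains $2$. For $\lU_3$ and $\lU_4$ the relabelling gains $2$. The label $\lS_3$ becomes $\lS_4$, whose pruning gains $2$. In $\lF\lF$, the first label becomes one of $\lF_3,\dots,\lF_6$ and its neighbour is not of type $\lU$, so its pruning gains $2$.

3. Relabelling $\lU_b$ as $\lF_3$ gains $2$, and pruning it gains $2$ more. In the second word, the four vertices are pruned in turn with the labels $\lF_2,\lU_0,\lZ_8,\lF_2$, for gains $2,0,0,2$.

4. The three vertices are pruned in turn with the labels $\lF_{b+2},\lU_{b+2},\lS_{b+2}$ in the first word, and $\lF_3,\lU_3,\lS_4$ in the second. In both cases the last pruning gains $2$.
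\end{proof}

\begin{lemma}\label{lem:threads}
Every thread has the following properties.
\begin{enumerate}
\item[\textup{(i)}] No vertex of type $\lU$ is next to a vertex of the thread of weight $3$ or $4$.
\item[\textup{(ii)}] A vertex of type $\lS$ is the only vertex of its thread.
\item[\textup{(iii)}] Every subword of the form $\lF\lU\lF$ is $\lF_1\lU_0\lF_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each forbidden pattern contains an ordinary vertex. So it suffices to find moves of total gain at least $0$.

(i) Delete the vertex of weight at least $3$. The gain is at least $3-5+A(\lU)\ge0$.

(ii) Let $v$ have type $\lS$, and let $u$ be next to it on the thread. By (i), $u$ is not of type $\lU$. If $u$ has type $\lS$ or is labelled $\lF_1$ or $\lF_2$, cut $uv$. The gain is at least $-3+2+1$. If $u$ is labelled $\lF_3$ or $\lF_4$, cut the other edge at $u$ and prune $u$, adding $\lF_1$ to $v$. Now $v$ is a leaf labelled $\lS_4$ or $\lS_5$, and we prune it. The gain is again at least $-3+2+1$.

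(iii) If the middle vertex has weight $3$ or $4$, delete the first vertex. The gain is at least $1-5+4$. So the subword is $\lF_b\lU_0\lF_{b'}$, and $b,b'\le2$ by (i). Cutting the edge between its first two vertices gains at least $-3+b+b'$. Hence $b=b'=1$.
\end{proof}

Call a word \emph{short} if it is empty or has one of the forms $\lF$, $\lF\lU$ and $\lS_4$.

\begin{lemma}\label{lem:short}
If a final segment $\omega$ of a thread is not short, then $A(\omega)\ge2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:threads}(ii), $\omega$ begins with $\lU$, $\lS_3$, $\lF\lF$, $\lF\lU\lU$ or $\lF\lU\lF$. By parts (i) and (iii), the last two beginnings are $\lF_b\lU_0\lU_0$ with $b\le2$, and $\lF_1\lU_0\lF_1$. Observation~\ref{obs:gains} covers every case.
\end{proof}

\subsection{Handling a Cycle}

\begin{lemma}\label{lem:cycle}
$B$ is not a cycle.
\end{lemma}

\begin{proof}
Suppose that $B$ is the cycle $r\,v_1\cdots v_k\,r$. Since $k\ge2$, no $v_i$ has type $\lS$.

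We first show that $d_W\le1$. The vertex $r$ dominates $v_1$ and $v_k$. So if $d_W\ge2$, there are vertices $v_i$ and $v_j$ of type $\lU$ with $2\le i$ and $i+3\le j\le k-1$. Consider a vertex strictly between them. Neither of its two sides is short, because each contains a vertex of type $\lU$ that is not in the last position. If this vertex had positive weight, deleting it would gain at least $1-5+2+2=0$. So all vertices between $v_i$ and $v_j$ are labelled $\lU_0$. By Lemma~\ref{lem:threads}(i), so are $v_i$ and $v_j$.

Thus $v_i,\dots,v_{i+3}$ are labelled $\lU_0$. If $v_{i-1}$ or $v_{i+4}$ had positive weight, deleting it would gain at least $1-5+4=0$. So both are labelled $\lU_0$. But then deleting $v_i$ gains at least $-5+2+4=1$, a contradiction.

If $d_W=0$, or if $d_W=1$, $k\ge4$ and $b(W)\ge4$, then $\tau\ge3$ and $5-6d_W+2k\ge7$. This contradicts Lemma~\ref{lem:collapse}(b). So $d_W=1$, and either $k=3$, or $k\ge4$ and $b(W)\le3$.

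In both cases $\iota\ge1$. If $k\ge4$, the value of $Q_H$ at the indicator vector of $W$ is at most $2+b(W)/2-k<0$. If $k=3$, then $v_2$ has type $\lU$, and Lemma~\ref{lem:threads} shows that $v_2$ is labelled $\lU_0$ and $b(W)\le2$. The value of $Q_H$ at the vector $(1,2,1)$ on $W$ is then $\pi(v_1)+\pi(v_3)-2<0$.

Lemma~\ref{lem:collapse}(a) now gives $8+5+b(W)-6\le7$. So every vertex of $W$ is labelled $\lU_0$, and $d_W=1$ forces $k\in\{3,4,5\}$. Define a vector $e$ on $W$, a number $h$ and a label $\lambda$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
k&e&h&\lambda\\\hline
3&(-1,-2,-1)&4&\lU_7^*\\
4&(0,-1,-1,0)&2&\lS_7^*\\
5&(\frac12,-\frac12,-1,-\frac12,\frac12)&1&\lS_7^*
\end{array}
\]
Restrict $Q_H$ to the vectors whose part on $W$ is $x_re+y(1,\dots,1)$ for some real $y$. The edges of $B$ and the vertices of $W$ then contribute exactly $hx_r^2-(k-2)y^2$.

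Let $H'$ be obtained by removing $W$ and adding $\lambda$ to $r$. Since $h\le\pi(\lambda)$, we have $\ind H\ge\ind H'+1$. Also $d(H)\le d(H')+1$: for $k=3$ the vertex $v_2$ dominates $W$, and for $k=4,5$ the vertices $v_3$ and $r$ do. So the gain is $8+5-6-7=0$, and $H'$ must be exceptional. As $r$ has positive weight in $H'$, this means that $H'$ is a single starred vertex. But then $H$ is a cycle of length $4$, $5$ or $6$ with all labels $\lU_0$, contrary to the choice of $H$.
\end{proof}

\subsection{Handling the Remaining Blocks}

We need two known results. The first is the case $\Delta=3$ of a theorem of Rautenbach; this case was also obtained by Fisher, Fraughnaugh and Seager.

\begin{lemma}[\cite{Rau,FFS}]\label{lem:rau}
If a graph $G$ has maximum degree at most $3$ and no isolated vertex, then $4\gamma(G)\le3|V(G)|-|E(G)|$.
\end{lemma}

The second is a classical strengthening of Petersen's theorem. We include its short proof, since we need it for multigraphs.

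\begin{lemma}[see \cite{Ple}]\label{lem:ple}
A connected bridgeless cubic multigraph has a perfect matching that avoids any two given edges.
\end{lemma}

\begin{proof}
Remove the two edges and a vertex set $X$, and suppose that $o$ odd components remain. In the original multigraph at least three edges leave each of them, so $3o\le3|X|+4$. Since $o\equiv|X|\pmod2$, we get $o\le|X|$. Tutte's theorem applies.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $K$ be a loopless cubic multigraph on $N$ vertices with a perfect matching $M$. Let $K_0$ be a simple graph obtained from $K$ by removing $s$ edges. Then $V(K)$ can be covered by at most $\min\{N/2,\ (5N+2s)/12\}$ sets, each of which is a closed neighbourhood in $K_0$ or the pair of ends of an edge of $M$. If both ends of some edge of $M$ have degree at most $1$ in $K_0$, we may require this pair to be one of the sets.
\end{lemma}

\begin{proof}
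The matching itself gives a cover by $N/2$ sets. For a second cover, start with $K_0$ and remove the prescribed pair, if there is one. Then, as long as some vertex is isolated, remove it together with its partner in $M$. That partner has degree at most $2$ in $K_0$, because their matching edge is not in $K_0$. So each removal of a pair lowers $3|V|-|E|$ by at least $4$. Apply Lemma~\ref{lem:rau} to what remains. Together with the removed pairs, this gives a cover by at most
\[
\frac{3N-|E(K_0)|}4=\frac{3N}8+\frac s4
\]
sets. The smaller of the two covers has size at most $\frac13\cdot\frac N2+\frac23\left(\frac{3N}8+\frac s4\right)=\frac{5N+2s}{12}$.
\end{proof}

\begin{lemma}\label{lem:noncycle}
$B$ is a cycle.
\end{lemma}

\begin{proof}
Suppose not. As $B$ is $2$-connected, the two ends of every thread are distinct junctions. Deleting a junction $a\ne r$ gains at least $-2$ and makes its three neighbours ordinary. Pruning along one thread at $a$ removes only one of these neighbours. So Lemma~\ref{lem:short} shows that every thread is short when read from an end other than $r$. Hence every nonempty thread is a single vertex of type $\lF$, a single vertex labelled $\lS_4$, or a word $\lF\lU$ whose second vertex is adjacent to $r$.

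Let $\delta$ be the degree of $r$ in $B$. Let $H_0$ be obtained from $B$ by removing $r$ and adding $\lF_2$ to its neighbours. Then $\ind H_0\le\iota$ and $d(H_0)\ge d_W$, so
\[
8\iota+\tau\ge\sigma(H_0)+5(\delta-1)-2\delta\ge3\delta-4 .
\]
By Lemma~\ref{lem:collapse}(a), we get $\delta\le3$.

Suppress all vertices of degree $2$ in $B$. This gives a connected, loopless, bridgeless cubic multigraph $K$. Let $N$ be its number of vertices, so that $c(B)=N/2+1$. If $\delta=2$, let $e_0$ be the edge of $K$ that passes through $r$. Let $K_0$ consist of $V(K)$ and the edges of $K$ that were not subdivided in $B$, and let $s$ be the number of the other edges. Let $q$ be the number of vertices of $W$ labelled $\lS_4$. Every subdivided edge other than $e_0$ carries a vertex labelled $\lS_4$ or a vertex of type $\lF$. Therefore
\begin{equation}\label{eq:weight}
b(W)\ge4q+(s-1-q).
\end{equation}

Take a perfect matching $M$ of $K$ that avoids $e_0$, and a cover as in Lemma~\ref{lem:cover}. Each set of the cover, apart from the vertex $r$, is dominated in $B$ by one vertex. This is clear for closed neighbourhoods and for edges of $K_0$. For a subdivided edge of $M$ with an end at $r$, use its other end. For any other subdivided edge of $M$, use its only internal vertex. These vertices, together with $r$ and the $q$ vertices labelled $\lS_4$, dominate every vertex of type $\lU$ in $W$. Hence
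\begin{equation}\label{eq:dW}
6d_W\le6q+\min\{3N,\ 5N/2+s\}.
\end{equation}
From \eqref{eq:weight} and \eqref{eq:dW} we obtain
\begin{equation}\label{eq:tau}
\tau\ge4-3q .
\end{equation}

Form a multigraph $R$ with $q$ edges and no isolated vertices, in which each vertex labelled $\lS_4$ is represented by an edge joining its two neighbours. Its maximum degree is at most $3$. Let $f$ be the number of edges in a spanning forest of $R$ that has one tree in each component. We claim that $\iota\ge f$.

Root each tree of the forest, at $r$ if it contains $r$. For each edge of the forest, take the vertex that it represents and its end farther from the root. These $2f$ vertices are distinct and lie in $W$. The vertices labelled $\lS_4$ are pairwise nonadjacent, and each has diagonal entry $2+\pi(\lS_4)-1=0$. So the matrix of $Q_H$ on the $2f$ vertices has the form
\[
\begin{pmatrix}0&T\\T^{\top}&*\end{pmatrix},
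\]
where $T$ is triangular with diagonal entries $-1$ in a suitable order. Such a matrix is congruent to $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, which has $f$ negative eigenvalues. This proves the claim.

A component of $R$ with $p$ vertices and $q'$ edges contributes $8(p-1)-3q'$ to $8f-3q$, and $q'\le3p/2$. There are three cases.

\begin{case}
$q=0$.
\end{case}
By \eqref{eq:tau}, $\tau\ge4$. Since $N\le|W|+1$ and $|W|\ge3$, inequality \eqref{eq:dW} gives
\[
5c(B)-6d_W+2|W|\ge5-N/2+2|W|\ge7 .
\]
This contradicts Lemma~\ref{lem:collapse}(b).

\begin{case}
$q\ge1$ and $R$ has no parallel edges.
\end{case}
A component contributes $5$ if $p=2$, at least $7$ if $p=3$, and at least $7p/2-8\ge6$ if $p\ge4$. So $8\iota+\tau\ge8f+4-3q\ge9$, contrary to Lemma~\ref{lem:collapse}(a).

\begin{case}
$R$ has two parallel edges, with ends $a$ and $a'$.
\end{case}
Since $B$ is $2$-connected and not a cycle, both $a$ and $a'$ have degree $3$ in $B$. So these two edges are parallel edges of $K$, and $a$ and $a'$ have degree at most $1$ in $K_0$. By Lemma~\ref{lem:ple}, we may choose $M$ to avoid both $e_0$ and the third edge at $a$. Then $M$ contains one of the two parallel edges, and we may require $\{a,a'\}$ to be a set of the cover. This set is dominated by a vertex labelled $\lS_4$, which has already been counted. So \eqref{eq:tau} improves to $\tau\ge10-3q$.

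Every component of $R$ has a positive contribution, unless it is a triple edge. A triple edge contributes $-1$ and is the whole of $R$. Hence $8\iota+\tau\ge9$, again contrary to Lemma~\ref{lem:collapse}(a).
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

Lemmas~\ref{lem:cycle} and~\ref{lem:noncycle} contradict each other, so Proposition~\ref{prop:main} holds. Let $G$ be a connected graph, and label every vertex $\lU_0$. Then $8\mu(G)+5c(G)-6\gamma(G)=\sigma(G)$. This number is at least $2$ unless $G$ is $C_4$, $C_5$ or $C_6$, and it is at least $1$ for those three graphs. Both assertions of Theorem~\ref{thm:main} follow. \qed

\section{Tight Example}\label{sec:tight}

Our construction starts from the branch used in the tight example of \cite{RS}, whose central path also underlies the extremal trees of \cite{Wang}. The new point is that two pendant $5$-cycles can do the work of one pendant $K_2$.

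\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tight}}]
Take $c$ copies of $C_5$ and $m-1-c$ copies of $K_2$. Call these the \emph{pieces}, and mark one vertex of each as its \emph{port}. To \emph{attach} a piece to a vertex is to join its port to that vertex. A \emph{bundle} is one copy of $K_2$ or two copies of $C_5$. Put $t=\lfloor(2m-2-c)/6\rfloor$. The pieces provide $m-1-c+\lfloor c/2\rfloor\ge3t$ disjoint bundles.

Start with an edge $zz'$. For $1\le i\le t$, add a path $x_iy_iu_i$ and the edge $u_iz$. Attach two bundles to $x_i$ and one bundle to $u_i$. Attach all unused pieces to $z$. The resulting graph $G$ is connected, has a leaf, and has $c(G)=c$.

A dominating set contains a vertex of $\{z,z'\}$ and a vertex of each $K_2$ piece. It contains two vertices of each $C_5$ piece, since no single vertex dominates the four vertices other than the port. It also meets each set $\{x_i,y_i,u_i\}$. Hence
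\begin{equation}\label{eq:gammalow}
\gamma(G)\ge(m-c)+2c+t=\left\lfloor\frac{8m+5c-2}6\right\rfloor .
\end{equation}

We next find $m$ linear conditions under which the form of $L(G)-I$ is nonnegative. We denote each coordinate by the name of its vertex. The first condition is $z=0$, under which the edge $zz'$ and its ends contribute $0$. For each $K_2$ piece, we require its port to be $0$. If it is attached to $v$, then the piece and its attaching edge contribute $v^2$.

For each $C_5$ piece $p\,v_1v_2v_3v_4$ with port $p$, we require $v_1+v_4=0$. Put $\beta=(v_2-v_3)/2$. If the piece is attached to $v$, then it and its attaching edge contribute
\[
2(v_1-\beta)^2+2\beta^2+p^2+(p-v)^2\ge v^2/2 .
\]
So every bundle attached to $v$ contributes at least $v^2$. The $i$-th path, its bundles and the edge $u_iz$ therefore contribute at least
\[
2x_i^2+u_i^2+(x_i-y_i)^2+(y_i-u_i)^2+u_i^2-x_i^2-y_i^2-u_i^2
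=2\left(x_i-\tfrac{y_i}2\right)^2+2\left(u_i-\tfrac{y_i}2\right)^2 .
\]
Thus the form is nonnegative on a subspace of codimension $m$, and $\mu(G)\le m$.

If $\mu(G)\le m-1$, then Theorem~\ref{thm:main} gives $\gamma(G)\le(8m+5c-10)/6$, contrary to \eqref{eq:gammalow}. So $\mu(G)=m$, and Theorem~\ref{thm:main} shows that equality holds in \eqref{eq:gammalow}.
\end{proof}

\section{Bounding the Ratio for Series-Parallel Graphs}\label{sec:tw2}

We prove the first half of Theorem~\ref{thm:tw}. Let $G$ have treewidth at most two and order $n$. We may assume that $n\ge3$, since otherwise $\gamma(G)=\mu(G)\ge1$.

We use the following standard facts \cite{Die}. The graph $G$ is a spanning subgraph of a \emph{$2$-tree} $T$. This means that the vertices can be ordered $v_1,\dots,v_n$ so that $v_1v_2v_3$ is a triangle of $T$, and each later vertex has exactly two earlier neighbours in $T$, which are adjacent. Every simple minor of $T$ on $k\ge2$ vertices has at most $2k-3$ edges.

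For $i\ge3$, let $\Delta_i$ be the triangle formed by $v_i$ and its earlier neighbours in $T$, and put $\Delta_1=\Delta_2=\Delta_3$. Call a vertex set \emph{positive} if the principal submatrix of $L(G)-I$ on it is positive semidefinite. The next lemma uses the familiar packing and covering argument for tree decompositions (see \cite{RobSey}).

\begin{lemma}\label{lem:hit}
There is a union $X$ of at least one and at most $\mu(G)$ triangles of $T$ such that $V(G)\setminus X$ is positive.
\end{lemma}

\begin{proof}
Start with $X=\emptyset$, and repeat the following step while $V(G)\setminus X$ is not positive. Take the largest $i$ for which $\{v_i,\dots,v_n\}\setminus X$ is not positive. Let $S$ be the component containing $v_i$ in the subgraph of $G$ induced by this set. By the choice of $i$, the set $S$ is not positive. Add $\Delta_i$ to $X$. At least one step is made, and $i$ decreases from each step to the next.

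Suppose that a path of $T$ leads from $v_i$ to an earlier vertex $v_j$ through vertices later than $v_i$. Its latest internal vertex can be bypassed, since its two neighbours on the path are adjacent. Repeating this shows that $v_j\in\Delta_i$. So after the step, $X$ contains every neighbour of $S$ outside $S$.

A set $S'$ found in a later step is connected, avoids $X$ and contains a vertex outside $S$. Hence it is disjoint from $S$, and no edge joins it to $S$. The sets found therefore support mutually orthogonal negative vectors for the form of $L(G)-I$. So there are at most $\mu(G)$ steps.
\end{proof}

\begin{lemma}\label{lem:undominated}
At most $|X|-3$ vertices of $G$ are not dominated by $X$.
\end{lemma}

\begin{proof}
Let $U$ be the set of these vertices, and let $d_X(v)$ be the number of neighbours of $v$ in $X$ in the graph $G$. Consider a component $C$ of $G-X$ that meets $U$. The principal submatrix of $L(G)-I$ on $C$ is positive semidefinite, and it maps the all-ones vector to $(d_X(v)-1)_{v\in C}$. This image is nonzero, so $\sum_{v\in C}(d_X(v)-1)\ge1$. Put
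\[
Y_C=\{v\in C:d_X(v)\ge2\},\qquad p_C=\sum_{v\in Y_C}(d_X(v)-1).
\]
Then $|U\cap C|\le p_C-1$, and in particular $Y_C\ne\emptyset$.

Contract each such component $C$ to a connected graph on $Y_C$. Keep these graphs, the edges of $G$ from the sets $Y_C$ to $X$, and the edges of $T[X]$. There are at least $|X|$ edges in $T[X]$, since each of its vertices lies in a triangle. We have a simple minor of $T$, so
\[
|X|+\sum_C\bigl((|Y_C|-1)+(p_C+|Y_C|)\bigr)\le2\Bigl(|X|+\sum_C|Y_C|\Bigr)-3 .
\]
Hence $|U|\le\sum_C(p_C-1)\le|X|-3$.
\end{proof}

The set $X\cup U$ dominates $G$. Therefore $\gamma(G)\le2|X|-3\le6\mu(G)-3$, as required.

\begin{remark}
This bound is attained when $\mu=1$. Replace each edge of a triangle by two paths of length two. The resulting graph has treewidth two and domination number $3$. Eliminating its six vertices of degree two from $L-I$ gives six positive squares and leaves a $3\times3$ matrix with eigenvalues $-5,1,1$. So $\mu=1$.
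\end{remark}

\section{Tightness of the Treewidth Condition}\label{sec:tw3}

We now prove the second half of Theorem~\ref{thm:tw}. Take $k\ge1$ disjoint paths $x_iy_iu_i$ and two more vertices $a$ and $a'$. Join both $a$ and $a'$ to every $x_i$ and every $u_i$, and call the resulting graph $G_k$.

The graph $G_k$ is planar, since it arises from a plane $K_{2,2k}$ by placing each $y_i$ in its own face. Its treewidth is at most three, since removing $a$ and $a'$ leaves a forest. The closed neighbourhoods of $y_1,\dots,y_k$ are disjoint, so $\gamma(G_k)\ge k$.

On the hyperplane $a+a'=0$, the form of $L(G_k)-I$ equals
\[
(4k-2)a^2+2\sum_{i=1}^k\left(\left(x_i-\tfrac{y_i}2\right)^2+\left(u_i-\tfrac{y_i}2\right)^2\right)\ge0 .
\]
Hence $\mu(G_k)=1$. This completes the proof of Theorem~\ref{thm:tw}.

\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:tight} determine the largest domination number of a connected graph with given $\mu$ and $c$ whenever $\mu>c$. Theorem~\ref{thm:main} still holds for $c\ge\mu$, but we have not determined the exact maximum in that range. Since $c(G_k)=3k-1$, it grows linearly with $c$ even for $\mu=1$. We have also not determined the supremum of $\gamma/\mu$ over graphs of treewidth two. Section~\ref{sec:tw2} places it between $3$ and $6$.

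It was noted in \cite{RS} that results on trees carry over to the signless Laplacian, because the two spectra agree on bipartite graphs. For the same reason, Theorem~\ref{thm:main} carries over for bipartite graphs. It does not carry over in general: the triangle has signless Laplacian eigenvalues $4,1,1$, none of them below $1$, while $\gamma=c=1$.

\end{document}
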